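\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\genus}{genus}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}

\begin{document}

\title{Quaternion actions and almost local Oort groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
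Chinburg, Guralnick and Harbater asked whether every almost Bertin group is an almost local Oort group, that is, whether all its sufficiently ramified actions on $k[[z]]$ lift to characteristic zero. We show that in characteristic two the answer is negative for every generalized quaternion group. The reason is a congruence: a local action of such a group can lift only if its first ramification break is $3$ modulo $4$. It follows that an almost local Oort group is cyclic, dihedral or $A_4$. For $Q_8$ and $\SL_2(\bfF_3)$ we also prove a converse: once the last break exceeds an explicit linear bound, the congruence is the only obstruction to lifting.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
This paper is about the local lifting problem for highly ramified actions. Let $k$ be an algebraically closed field of characteristic $p$, and let $G$ be an extension of a cyclic group of order prime to $p$ by a finite $p$-group. A {\em local $G$-action} is a faithful action of $G$ on the $k$-algebra $k[[z]]$. It {\em lifts} if it is the reduction of an action on $R[[z]]$, where $R$ is a complete discrete valuation ring of characteristic zero with residue field $k$. Its ramification is measured by the numbers $i(\sigma)=\ord_z(\sigma z-z)$. Following \cite{CGH}, one calls $G$ a {\em local Oort group} if all local $G$-actions lift. One calls $G$ an {\em almost local Oort group} if, for some $N$, every local action lifts provided that $i(\sigma)\ge N$ for all $\sigma$ of $p$-power order.

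In a lift, $i(\sigma)$ becomes the number of fixed points of $\sigma$. This leads to the Bertin obstruction and to its refinement, the KGB obstruction. By \cite[Theorem~1.2]{CGH}, they vanish for all local $G$-actions precisely when $G$ is cyclic, dihedral of order $2p^n$, or $p=2$ and $G$ is $A_4$ or a generalized quaternion group of order at least $16$. In particular these groups are {\em almost Bertin}, meaning that the Bertin obstruction vanishes for all sufficiently ramified actions. Chinburg, Guralnick and Harbater asked whether the groups just listed are local Oort groups \cite[Question~1.3]{CGH}, and whether the almost Bertin groups are almost local Oort groups \cite[Question~1.6]{CGH}.

Many of these groups are now known to be local Oort: cyclic groups by \cite{OW} and \cite{Pop}, the dihedral groups of orders $4$ and $8$ by \cite{Pagot} and \cite{Weaver}, and $A_4$ by \cite{Obus}. The recent preprint \cite{Hayashi} treats all dihedral groups for odd $p$, which answers both questions positively in odd characteristic. For $p=2$, Brewis and Wewers \cite{BW} answered the first question negatively by finding quaternion actions that do not lift. Their examples have first ramification break $1$, the smallest possible value. This left open the possibility that the failure is confined to small conductors, which is what the second question asks. Our aim is to settle that question and to find out what does control the lifting of highly ramified quaternion actions.

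\subsection{Methods and main results}

\subsubsection{The congruence obstruction}
Let $p=2$. Our main result, Theorem~\ref{congth}, states that in a liftable local action of any group one has
$$i(\sigma)\equiv 0 \pmod 4$$
for each element $\sigma$ of order $4$ that lies in a subgroup $Q_8$. Hence a local action of a generalized quaternion group can lift only if its first break is $3$ modulo $4$, see Corollary~\ref{breakcor}. This rules out one half of all possible first breaks, and the examples of \cite{BW} belong to the smallest value ruled out.

The proof plays two facts against each other. The branch points of index $4$ of a lifted $Q_8$-action fall into three types, and the relation $\sigma^2=-1$ forces points of different types to stay apart. On the other hand, the reduction of the different of a double cover is either exact or logarithmic, and so its branch points can only form clusters of even size. If each type has an odd number of points, the second fact produces two points that violate the first.

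\begin{rem}
The metric relations we use are instances of those introduced in \cite{BW}. The dichotomy between exact and logarithmic reductions goes back to Green--Matignon \cite{GM99} and Henrio \cite{Henrio}. It is interpreted as a property of the reduction of the different, for all covers of degree $p$, in \cite[\S3.4]{BT}. Such differential data were used to obstruct lifts of $(\bfZ/p)^2$-actions in \cite{Pagot}, but they are not part of the Hurwitz trees of \cite{BW}.
\end{rem}

\subsubsection{Almost local Oort groups}
A tame base change makes an action as ramified as we wish and lets us choose its first break modulo $4$. Therefore no group containing $Q_8$ is an almost local Oort group, see Theorem~\ref{almostth}, and the answer to \cite[Question~1.6]{CGH} is negative. Together with the restrictions found in \cite{CGH}, this shows that an almost local Oort group is cyclic, dihedral or $A_4$, see Corollary~\ref{listcor}.

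\subsubsection{The lifting theorem}
For $Q_8$ the congruence comes close to being sufficient. Let $m_1\le m_2<u$ be the upper ramification breaks of a local $Q_8$-action. We prove in Theorem~\ref{liftth} that if
$$2u\ge 3(m_1+m_2)+4,$$
then the action lifts if and only if $m_1\equiv 3\pmod 4$. The same holds for $\SL_2(\bfF_3)$, with the breaks of the subgroup $Q_8$. The inequality is automatic when $u\ge 6m_1+5$, so for each value of $m_1$ the lifting problem is decided for all but finitely many ramification filtrations.

Here we follow the method of equicharacteristic deformation introduced by Pop \cite{Pop} and used in \cite{Obus} and \cite{Weaver}. The congruence is exactly what allows us to split the branch point into points with cyclic inertia, and cyclic actions are known to lift.

\subsubsection{The remaining cases}
Some lower bound on $u$ is necessary: by Theorem~\ref{smallth}, for every odd $m$ there are actions with breaks $(m,m,2m+1)$ that do not lift, while Theorem~\ref{liftth} covers $(m,m,u)$ for $u\ge 3m+2$. We do not determine what happens in the whole range below our bound. We also prove no converse to the congruence for quaternion groups of order at least $16$, and we do not treat dihedral $2$-groups.

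\subsection{The structure of the paper}
Section~\ref{discsec} collects facts about fixed points on the open disc. In Section~\ref{congsec} we deduce the congruence and answer the question of Chinburg, Guralnick and Harbater. Section~\ref{pressec} provides equations for quaternion extensions in characteristic two and bounds their conductors. The lifting theorem occupies Section~\ref{liftsec}. The specialization argument it relies on is recalled in appendix~\ref{specapp}.

\subsubsection{Conventions}
Unless stated otherwise, $k$ is an algebraically closed field of characteristic $2$. A {\em quaternion group} is a generalized quaternion $2$-group of order at least $8$. In $Q_8$ we denote by $\tau$ the central involution and by $\sigma_1,\sigma_2,\sigma_3$ generators of the three subgroups of order $4$. The quadratic character with kernel $\langle\sigma_j\rangle$ is $\chi_j$, and $\rho$ is the irreducible representation of dimension $2$. The {\em first break} of a local action of a $2$-group is $\min_{\sigma\ne1}i(\sigma)-1$. It is the same in the lower and upper numberings. We use the ramification theory of \cite{Serre} freely.

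\section{Fixed points on the open disc}\label{discsec}

\subsection{Lifted actions}

\subsubsection{The setting}
In this section $R$ is a complete discrete valuation ring of characteristic zero with residue field $k$, and $G$ is a finite group acting on $R[[z]]$ so that the induced action on $k[[z]]$ is faithful. The numbers $i(\sigma)$ refer to the latter action. Let $v$ be the valuation on an algebraic closure of the fraction field of $R$, normalized by $v(2)=1$. We view elements of $G$ as automorphisms of the open disc $D=\{x\mid v(x)>0\}$ given by power series over $R$.

A {\em closed disc} is a set $\{x\mid v(x-a)\ge r\}$ with $a\in D$ and $r\in\bfQ_{>0}$. For a finite set $A\subset D$ and any $x\in D$ we set
$$d(A,x)=\sum_{a\in A\setminus\{x\}}v(x-a).$$
All summands are positive. For $x\in A$ this is the density of \cite[\S2.4]{BW}.

\begin{lem}\label{fixlem}
Stabilizers of points of $D$ are cyclic. If $F$ is the set of fixed points of an element $\sigma\neq 1$, then

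(i) $|F|=i(\sigma)$, and $d(F,x)=v(\sigma x-x)$ for $x\notin F$,

(ii) for $x\in F$ one has $d(F,x)=1$ if $\sigma$ has order $2$, and $d(F,x)=\frac12$ if $\sigma$ has order $4$.
\end{lem}
\begin{proof}
In characteristic zero a finite stabilizer acts faithfully on the tangent line. Hence it is cyclic, and for $x\in F$ the derivative $\sigma'(x)$ is a root of unity of the same order as $\sigma$. In particular, the zeros of $\sigma(z)-z$ are simple. By Weierstrass preparation,
\begin{equation}\label{weq}
\sigma(z)-z=U(z)\prod_{a\in F}(z-a),\qquad U\in R[[z]]^\times,
\end{equation}
and $|F|=i(\sigma)$. This gives (i). Differentiating \eqref{weq} at $x\in F$ we get $d(F,x)=v(\sigma'(x)-1)$, which gives (ii).
\end{proof}

\subsubsection{Quotients}\label{quotsec}
For a subgroup $H\subseteq G$ set $t_H=\prod_{h\in H}h(z)$. The reduction of $t_H$ has order $|H|$, so $R[[z]]$ is free of rank $|H|$ over $R[[t_H]]$. It follows that $R[[z]]^H=R[[t_H]]$, and similarly over $k$. Thus $t_H$ identifies $D/H$ with an open disc. If $H$ is normal then $G/H$ acts on this disc, and its action is again faithful over $k$.

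The function $t_H(z)-t_H(y)$ has $|H|$ zeros in $D$. It vanishes at each $hy$ to order at least the order of the stabilizer, and this accounts for all of them. Therefore
\begin{equation}\label{quoteq}
v\bigl(t_H(x)-t_H(y)\bigr)=\sum_{h\in H}v(x-hy).
\end{equation}

\subsection{Involutions}
The next lemma is a special case of the results of \cite{GM99} and \cite{Henrio}. For $p=2$ there is a short direct proof.

\begin{lem}\label{paritylem}
Let $\sigma\in G$ be an involution with fixed set $F$. If a closed disc $E$ contains at least two points of $F$, then it contains an even number of them.
\end{lem}
\begin{proof}
Write $E=\{z\mid v(z-x)\ge r\}$ with $x\in F$. After enlarging $R$ we can assume that it contains $F$ and an element $c$ with $v(c)=r$. By \eqref{weq}, in the coordinate $w=(z-x)/c$ the involution is $w\mapsto w+\lambda P(w)$, where $P\in R\{w\}$ is a restricted power series whose reduction $\widetilde P\in k[w]$ has degree $|F\cap E|$, and
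$$v(\lambda)=\sum_{a\in F\setminus\{x\}}\min\bigl(v(x-a),r\bigr).$$
So $0<v(\lambda)\le d(F,x)=1$. The relation $\sigma^2=1$ reads $P(w)+P(w+\lambda P(w))=0$. Expanding and dividing by $\lambda P$, we obtain
$$2\lambda^{-1}+P'\in\lambda R\{w\}.$$
Hence $\widetilde P'$ is constant. This is impossible if $\deg\widetilde P$ is odd and larger than $1$.
\end{proof}

\begin{rem}
The number $v(\lambda)$ is the valuation of the different of $D\to D/\langle\sigma\rangle$ at the Gauss point of $E$. The form $dw/\widetilde P$ is exact if $v(\lambda)<1$, and it is a multiple of a logarithmic form if $v(\lambda)=1$.
\end{rem}

\begin{cor}\label{doublecor}
Let $\sigma\in G$ be an involution and let $\Lambda\subset D/\langle\sigma\rangle$ be the image of its fixed set. Then $d(\Lambda,b)=2$ for all $b\in\Lambda$, and the number of points of $\Lambda$ in any closed disc is either $1$ or even.
\end{cor}
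\begin{proof}
By \eqref{quoteq}, the bijection $F\to\Lambda$ doubles the valuations of all differences. It remains to apply Lemmas~\ref{fixlem}(ii) and \ref{paritylem}.
\end{proof}

\section{The congruence obstruction}\label{congsec}

\subsection{Quaternion actions on the disc}

\subsubsection{Three types of branch points}
Keep the setting of Section~\ref{discsec} and assume that $G=Q_8$. Let $F_j$ be the fixed set of $\sigma_j$, and let $B_j$ be its image in $D/G$. The stabilizer of a point of $F_j$ is cyclic, so it equals $\langle\sigma_j\rangle$. Hence the sets $F_j$ are pairwise disjoint unions of orbits of size $2$. In particular, the sets $B_j$ are non-empty and pairwise disjoint, and $i(\sigma_j)=2|B_j|$.

\begin{lem}\label{typeslem}
For $j\neq l$ the following holds.

(i) $d(B_j,b)+d(B_l,b)=2$ for all $b\in B_j$.

(ii) The number of points of $B_j\cup B_l$ in any closed disc is either $1$ or even.

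(iii) $d(B_l,b)\le 1$ for all $b\in B_j$.
\end{lem}
\begin{proof}
By symmetry we can take $j=1$ and $l=2$. The double cover $D/\langle\sigma_3\rangle\to D/G$ is branched exactly at $B_1\cup B_2$, so (i) and (ii) follow from \S\ref{quotsec} and Corollary~\ref{doublecor}.

For (iii), choose $x\in F_1$ above $b$. Since $\sigma_3\in\sigma_2\langle\sigma_1\rangle$, we have $\sigma_2x=\sigma_3x$, and so $d(F_2,x)=d(F_3,x)$ by Lemma~\ref{fixlem}(i). The fixed set of $\tau=\sigma_j^2$ contains $F_1$, $F_2$ and $F_3$. Applying Lemma~\ref{fixlem}(ii) to $\tau$ and to $\sigma_1$, we get
$$1\ge d(F_1,x)+d(F_2,x)+d(F_3,x)=\tfrac12+2d(F_2,x).$$
Finally, $d(B_2,b)=4d(F_2,x)$ by \eqref{quoteq}.
\end{proof}

\subsubsection{The main theorem}
We can now prove the congruence.

\begin{theor}\label{congth}
Assume that a local action of a finite group $G$ over $k$ lifts to characteristic zero. If $\sigma\in G$ has order $4$ and lies in a subgroup isomorphic to $Q_8$, then $i(\sigma)$ is divisible by $4$.
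\end{theor}
\begin{proof}
A lift restricts to any subgroup, so we can assume that $G=Q_8$. We have to show that each $|B_j|$ is even. The set $B=B_1\cup B_2\cup B_3$ lies in a closed disc, so by Lemma~\ref{typeslem}(ii) the three numbers $|B_j|$ have the same parity. Assume that they are odd.

Call a closed disc {\em odd} if it contains an odd number of points of each $B_j$. Odd discs exist, and we choose one, $E$, for which $|E\cap B|$ is minimal. Let $r>0$ be the minimum of $v(b-b')$ over distinct $b,b'\in E\cap B$. The relation $v(b-b')>r$ divides $E\cap B$ into at least two classes. Each class is the intersection of $B$ with a closed disc, and by minimality this disc is not odd.

Some class contains an odd number of points of $B_1$. It then contains an even number of points of $B_2$ or of $B_3$, say of $B_2$. By Lemma~\ref{typeslem}(ii), this class meets $B_1\cup B_2$ in a single point $b$, and $b\in B_1$. Thus
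$$v(b-a)\le r\qquad\text{for all }a\in (B_1\cup B_2)\setminus\{b\}.$$
Since $E$ is odd, there is a point $b'\in E\cap B_2$, and $v(b-b')=r$. For $a\in B_1\setminus\{b\}$ the ultrametric inequality gives $v(b'-a)\ge\min(r,v(b-a))=v(b-a)$. Hence $d(B_1,b')\ge r+d(B_1,b)$, and by Lemma~\ref{typeslem}(i)
$$d(B_1,b')+d(B_2,b)\ge r+d(B_1,b)+d(B_2,b)=r+2>2.$$
But both terms on the left are at most $1$ by Lemma~\ref{typeslem}(iii), a contradiction.
\end{proof}

\begin{cor}\label{breakcor}
If a local action of a quaternion group lifts, then its first break is congruent to $3$ modulo $4$.
\end{cor}
\begin{proof}
Let $m$ be the first break and let $C\subset G$ be a cyclic subgroup of index $2$. The ramification group $G_{m+1}$ is a proper subgroup and $G\setminus C$ generates $G$, so $i(\sigma)=m+1$ for some $\sigma\notin C$. This element has order $4$, and together with an element of order $4$ of $C$ it generates a subgroup $Q_8$.
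\end{proof}

\subsection{Almost local Oort groups}

\subsubsection{Tame base change}\label{tamesec}
Consider a local $G$-action with $k((z))^G=k((t))$, and let $n$ be prime to $2|G|$. The action extends to the compositum $k((z))(t^{1/n})$ with $t^{1/n}$ fixed. This field equals $k((w))$ with $w^n=z$, so we obtain a new local $G$-action. If $\sigma\ne1$ has $2$-power order then $\sigma w/w$ is a $1$-unit whose $n$-th power is $\sigma z/z$. Since $n$ is odd, the invariants $i_n$ of the new action satisfy
$$i_n(\sigma)-1=n\bigl(i(\sigma)-1\bigr).$$

\begin{theor}\label{almostth}
Let $G$ be a group that contains $Q_8$ and admits a local action over $k$. Then $G$ is not an almost local Oort group for $k$. This applies to every quaternion group and to $\SL_2(\bfF_3)$.
\end{theor}
\begin{proof}
Fix a local action and an element $\sigma\in Q_8$ of order $4$. The congruence $n(i(\sigma)-1)\equiv 3\pmod 4$ fails for at least one of the two odd classes of $n$ modulo $4$, and this class contains arbitrarily large $n$ prime to $|G|$. The corresponding base changes are arbitrarily ramified, and they do not lift by Theorem~\ref{congth}.

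Any finite $2$-group admits a local action because the maximal pro-$2$ quotient of the absolute Galois group of $k((t))$ is free of infinite rank. The group $\SL_2(\bfF_3)$ acts at the origin of the supersingular elliptic curve.
\end{proof}

Quaternion groups of order at least $16$ are Bertin groups by \cite[Theorem~1.2]{CGH}, so Theorem~\ref{almostth} answers \cite[Question~1.6]{CGH} in the negative.

\begin{cor}\label{listcor}
An almost local Oort group for an algebraically closed field of any characteristic $p>0$ is cyclic, or dihedral of order $2p^n$, or $A_4$ with $p=2$.
\end{cor}
\begin{proof}
Such a group is almost Bertin. By the necessity part of \cite[Theorem~1.5]{CGH}, an almost Bertin group is either one of the listed groups, or $p=2$ and it is a quaternion group or $\SL_2(\bfF_3)$. The latter groups are excluded by Theorem~\ref{almostth}.
\end{proof}

\begin{rem}
For $Q_8$ and $\SL_2(\bfF_3)$, Theorem~\ref{almostth} also has a simpler proof. The base changes of the supersingular action satisfy $i_n(\sigma_j)=n+1$ and $i_n(\tau)=3n+1$, whereas any lift requires $i(\tau)\ge\sum_j i(\sigma_j)$. So these two groups are not almost Bertin, although they appear in the original statement of \cite[Theorem~1.5]{CGH}. That statement was later amended in an erratum, see \cite[\S1]{Hayashi}. We use only the implication quoted above, and only in Corollary~\ref{listcor}. No such count of fixed points can work for quaternion groups of order at least $16$.
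\end{rem}

\section{Quaternion extensions in characteristic two}\label{pressec}

\subsection{Presentations}

\subsubsection{The construction}
Let $E$ be a field of characteristic $2$ with absolute Galois group $\Gamma_E$, and set $\wp(h)=h^2+h$. We denote by $[f]\colon\Gamma_E\to\{\pm1\}$ the Artin--Schreier character of $f\in E$, and by $[f,g]\colon\Gamma_E\to\mu_4(\bfC)$ the character of the Witt vector $(f,g)$. Recall that $(f,g)+(f',g')=(f+f',g+g'+ff')$. In particular, $[f,g]^2=[f]$ and $[f,g][g']=[f,g+g']$.

Given $f_1,f_2,g\in E$ we always write $f_3=f_1+f_2$. Let $E_1=E[y]/(y^2+y+f_1)$ and define two-dimensional representations
$$\delta(f_1,f_2)=\Ind_{E_1/E}[yf_3],\qquad \rho(f_1,f_2,g)=[f_2,g]\otimes\delta(f_1,f_2).$$
If $E_1$ splits, the induced representation is understood as the sum of the two characters. If $f_1,f_2,g$ are integral for a discrete valuation of $E$, then $\rho(f_1,f_2,g)$ is unramified at this valuation and the residual representation is given by the reductions of $f_1,f_2,g$.

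\begin{lem}\label{preslem}
(i) The representation $\rho(f_1,f_2,g)$ is the pullback of $\rho$ under a homomorphism $\Gamma_E\to Q_8$ which pulls back $\chi_j$ to $[f_j]$.

(ii) If a surjection $\Gamma_E\to Q_8$ pulls back $\chi_j$ to $[f_j]$, then it pulls back $\rho$ to $\rho(f_1,f_2,g)$ for some $g$. This $g$ is unique modulo $\wp(E)+\bfF_2f_1+\bfF_2f_2$.

(iii) For any $h\in E$ one has
$$\rho(f_1,f_2,g)\simeq\rho\bigl(f_1,\ f_2+\wp(h),\ g+h^2f_3+hf_2+h^3+h^2\bigr).$$
\end{lem}
\begin{proof}
(i) The representation $\delta(f_1,f_2)$ takes values in the group of monomial matrices with entries $\pm1$, whose image in $\PGL_2(\bfC)$ is a Klein group $V$. It is diagonal exactly on the kernel of $[f_1]$, and its determinant is $[f_1][\Tr(yf_3)]=[f_1][f_3]=[f_2]$. So the homomorphism $\Gamma_E\to V$ is given by $[f_1]$ and $[f_2]$, and $\rho(f_1,f_2,g)$ has trivial determinant. The preimage of $V$ in $\SL_2(\bfC)$ is $Q_8$.

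(ii) Two homomorphisms to $Q_8$ with the same projection to $V$ differ by a quadratic character. Twisting by a quadratic character preserves the isomorphism class of $\rho$ only if this character is trivial or one of the $\chi_j$.

(iii) Since $(h^2,0)-(h,0)=(\wp(h),h^3+h^2)$, we have
$$[f_2,g]=[f_2+\wp(h),\ g+f_2\wp(h)+h^3+h^2].$$
Also, $y\wp(h)=h^2f_1+\wp(hy)$, and hence $\delta(f_1,f_2+\wp(h))=[h^2f_1]\otimes\delta(f_1,f_2)$.
\end{proof}

\subsection{Conductors}

\subsubsection{Notation}\label{condsec}
Now let $E=k((t))$. The {\em degree} $\deg f$ of $f\in E$ is the order of its pole, with $\deg f=0$ for regular $f$. We say that $f$ is {\em reduced} if it is a linear combination of odd negative powers of $t$. Each class modulo $\wp(E)$ contains a unique reduced element.

For a representation $\pi$ of $\Gamma_E$ whose image is a non-trivial finite $2$-group, let $\br(\pi)$ be the largest upper break of the image, and set $\cond(\pi)=\br(\pi)+1$. For trivial $\pi$ both numbers are defined to be $0$. The Artin conductor of $\pi$ is at most $\dim(\pi)\cond(\pi)$, with equality for irreducible $\pi$. We will use the following standard facts, see for example \cite{Garuti}. The number $\br[f]$ is odd or zero, and it is at most $\deg f$. Furthermore,
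$$\br[f,g]\le\max(2\deg f,\deg g).$$
Both inequalities are equalities for reduced elements. The breaks of $Q_8$-extensions are computed exactly in \cite{Elder}, but the following bounds suffice for us.

\begin{lem}\label{condlem}
Assume that $\deg f_1\le a$ and $\deg f_2\le b$, where $a\le b$.

(i) One has $\br\delta(f_1,f_2)\le a+b$.

(ii) If $b$ is even and $\deg g\le c$ for an even $c\ge 2b$, then $\cond\rho(f_1,f_2,g)\le c$.
\end{lem}
\begin{proof}
(i) If $E_1$ splits then $y\in E$ has degree at most $a/2$, so $\br\delta\le a/2+b$. Otherwise $E_1/E$ is totally ramified with break $m\le a$, and $yf_3$ has a pole of order at most $a+2b$ in $E_1$. So the character $[yf_3]$ and its conjugate have break $m'\le a+2b$. For $s>m$ one has $\Gamma_E^s=\Gamma_{E_1}^{2s-m}$, and therefore
$$\br\delta\le\max\bigl(m,\tfrac12(m+m')\bigr)\le a+b.$$

(ii) If $b=0$ then the representation is $[g]\oplus[g]$ and the claim is clear. Let $b\ge2$. Applying Lemma~\ref{preslem}(iii) with a monomial $h$ of degree at most $b/2$, we achieve that $\deg f_2<b$ while keeping $\deg g\le c$. Changing $g$ modulo $\wp(E)$, we also achieve that $\deg g<c$. Then $\br[f_2,g]\le c-1$. Now repeat the proof of (i) with $a=b$. In the split case $\br\delta\le 3b/2\le 2b-1$. In the other case $m\le b-1$ and $m'\le 3b-1$ by parity, so again $\br\delta\le 2b-1\le c-1$.
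\end{proof}

\subsubsection{The type of a local action}
Given a local $Q_8$-action, set $m_j=\br(\chi_j)$ and $u=\br(\rho)$. We number the characters so that $m_1\le m_2=m_3$, and call $(m_1,m_2,u)$ the {\em type} of the action. These are its upper breaks, and $m_1$ is the first break. By Lemma~\ref{preslem}(ii), $\rho\simeq\rho(f_1,f_2,g)$ with reduced $f_1,f_2,g$. We call this a {\em reduced presentation}. Note that $\deg f_j=m_j$.

\begin{cor}\label{ucor}
For a reduced presentation, the equality $u=\max(2m_2,\deg g)$ holds whenever one of its two sides exceeds $m_1+m_2$.
\end{cor}
\begin{proof}
The right side is $\br[f_2,g]$, and $\delta(f_1,f_2)$ is trivial on $\Gamma_E^s$ for $s>m_1+m_2$.
\end{proof}

\section{The lifting theorem}\label{liftsec}

\subsection{Deformations}

\subsubsection{The global cover}\label{globsec}
Fix a local $Q_8$-action of type $(m_1,m_2,u)$ with a reduced presentation $(\bar f_1,\bar f_2,\bar g)$. Viewed over $k(t)$, this triple defines a $Q_8$-cover $Z_0\to\bfP^1_k$ of smooth projective curves. It is \'etale outside of $t=0$ and induces the given action above this point, so it is the Katz--Gabber cover of the action \cite{Katz}. By the conductor-discriminant formula,
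\begin{equation}\label{genuseq}
2\genus(Z_0)-2=-16+\sum_j(m_j+1)+4(u+1).
\end{equation}
In all cases considered below the genus is at least $2$.

\subsubsection{Deformations of the cover}
Let $\calO=k[[\varpi]]$, let $K=k((\varpi))$, and let $\Omega$ be an algebraic closure of $K$. By a {\em deformation} of $Z_0$ we mean a $Q_8$-extension of $K(t)$ in which the Gauss valuation is inert with residue extension $k(Z_0)/k(t)$. For example, lifting the three functions of any presentation over $k(t)$ to $K(t)$ gives a deformation. A deformation defines a cover $Z\to\bfP^1_\Omega$ of smooth projective curves. We write $\cond_x$ for the conductors at $x\in\bfP^1(\Omega)$.

\begin{lem}\label{deflem}
Assume that a deformation satisfies
$$\sum_x\cond_x(\chi_j)\le m_j+1\quad (j=1,2,3),\qquad \sum_x\cond_x(\rho)\le u+1.$$
Then all four inequalities are equalities and $\genus(Z)=\genus(Z_0)$.
\end{lem}
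\begin{proof}
Comparing the conductor-discriminant formula for $Z$ with \eqref{genuseq}, we see that $\genus(Z)\le\genus(Z_0)$, strictly so if one of the four inequalities is strict. The opposite inequality holds by Lemma~\ref{speclem}.
\end{proof}

\subsection{The converse to the congruence}

\begin{theor}\label{liftth}
Let $G$ be $Q_8$ or $\SL_2(\bfF_3)$. Consider a local $G$-action whose restriction to $Q_8$ has type $(m_1,m_2,u)$ with
$$2u\ge 3(m_1+m_2)+4.$$
This action lifts to characteristic zero if and only if $m_1\equiv3\pmod 4$.
\end{theor}
\begin{proof}
Step 1. {\it Setup.} The congruence is necessary by Corollary~\ref{breakcor}, so assume that it holds. Let $(\bar f_1,\bar f_2,\bar g)$ be a reduced presentation. Then $u=\max(2m_2,\deg\bar g)$ by Corollary~\ref{ucor}. Since $\bar f_j$ is reduced, $\bar f_j=t\bar h_j^2$ with $\bar h_j\in t^{-1}k[t^{-1}]$ of degree $(m_j+1)/2$, and $\bar h_1+\bar h_2+\bar h_3=0$. Set
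$$u_0=2m_2+m_1+2.$$
By Lemma~\ref{speclem}, it suffices to find a $G$-equivariant deformation as in Lemma~\ref{deflem} such that all local actions on $Z$ lift. We will use that local actions of cyclic groups of order dividing $12$ lift, see \cite{GM98}.

Step 2. {\it The case when $G=Q_8$ and $u\ge u_0$.} The congruence allows us to define positive integers
$$n_2=n_3=\frac{m_1+1}4,\qquad n_1=\frac{m_2+1}2-n_2,\qquad n=n_1+n_2+n_3.$$
They satisfy $m_j+1=2(n-n_j)$ and $4n=u_0+1$. Thus $\bar A_j=t^n\bar h_j$ is a polynomial in $t$ that vanishes at $0$ to order $n_j$ and involves only powers of $t$ below $n$. Choose lifts $A_j\in\calO[t]$ that involve only powers below $n$, have sum zero, and have no common zero in the open unit disc. For example, one can take $A_1=\bar A_1$, $A_2=\bar A_2+\varpi$ and $A_3=\bar A_3+\varpi$. Then no two of the $A_j$ have a common zero in this disc. Let $S$ be the Weierstrass polynomial of $A_1A_2A_3$. It reduces to $t^n$, so the functions
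$$f_j=t\,(A_j/S)^2,\qquad g=t^{4n}\bar g/S^4$$
define a deformation. They are regular outside of $0$ and the zeros of $S$, including at infinity.

Let $\mu_x$ be the multiplicity of $x$ as a zero of $S$. If $\mu_x>0$ then exactly one $A_j$ vanishes at $x$. The corresponding $f_j$ is regular at $x$, and the other two have poles of order at most $2\mu_x$. So $\cond_x(\chi_j)=0$ and $\cond_x(\chi_l)\le2\mu_x$ for $l\neq j$. Summing up, we get $\sum_x\cond_x(\chi_l)\le 2(n-n_l)=m_l+1$ for each $l$.

Since $u>2m_2$, the number $u=\deg\bar g$ is odd, and $e=u-u_0\ge0$ is even. Lemma~\ref{condlem}(ii) with $b=2\mu_x$ gives
\begin{equation}\label{boundeq}
\cond_x(\rho)\le4\mu_x\quad\text{for }x\ne0,\qquad \cond_0(\rho)\le4\mu_0+e.
\end{equation}
These bounds add up to $4n+e=u+1$, so Lemma~\ref{deflem} applies. At every point some $\chi_j$ is unramified, so all inertia groups of $Z$ are cyclic and the action lifts.

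Step 3. {\it The case when $G=\SL_2(\bfF_3)$.} Choose $t$ so that $G/Q_8$ is generated by $\gamma\colon t\mapsto\zeta t$, where $\zeta$ is a primitive cube root of unity. By the uniqueness of Katz--Gabber covers, $G$ acts on $Z_0$. The element $\gamma$ permutes the $\chi_j$ cyclically, so $m_1=m_2$ and our assumption says that $u\ge u_0$. Also, $n=3n_1$. By the uniqueness of reduced representatives we can assume that $\bar f_j(\zeta t)=\bar f_{j+1}(t)$, with indices modulo $3$. Then $\bar A_{j+1}(t)=\zeta^2\bar A_j(\zeta t)$. Since $\sum\bar A_j=0$, we have $\bar A_1=\bar A_++\bar A_-$, where the exponents in $\bar A_+$ and $\bar A_-$ are $0$ and $2$ modulo $3$, respectively. For $c\in k$ set
$$A_+=\bar A_++\varpi,\qquad A_-=\bar A_-+c\varpi t^2,\qquad A_j=\zeta^{2(j-1)}A_++\zeta^{j-1}A_-.$$
As $A_+(0)=\varpi\ne0$, for all but finitely many $c$ the polynomials $A_+$ and $A_-$ have no common zero. Fix such a $c$ and run the construction of Step 2 with these $A_j$. Then $S(\zeta t)=S(t)$, $S(0)\ne0$ and $f_j(\zeta t)=f_{j+1}(t)$.

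Let $L$ be the resulting deformation and let $M$ be its biquadratic subextension. The field $M$ is Galois over $K(t^3)$, and the class $\theta\in H^1(M,\bfZ/2)$ of $L/M$ is invariant under the Galois group of $M/K(t)$. Hence $\theta+\gamma\theta+\gamma^2\theta$ defines an extension $L'/M$ which is Galois over $K(t^3)$. This class is unramified at the Gauss valuation. It has the same reduction as $\theta$, because the latter reduction is $\gamma$-invariant. So $L'$ is a deformation of $Z_0$ with Galois group $G$ over $K(t^3)$.

The field $L'$ lies in the compositum of the three conjugates of $L$, and the bounds \eqref{boundeq} are $\gamma$-invariant. Therefore they hold for $L'$ too, and Lemma~\ref{deflem} applies. The inertia groups in $G$ are cyclic of order $3$ above $\infty$, of order $3$ or $6$ above $0$, and of order dividing $4$ elsewhere. So the action lifts.

Step 4. {\it A better presentation when $G=Q_8$ and $u<u_0$.} We will split off $N=u_0-u\geq1$ branch points with cyclic inertia, so that Step 2 applies to what remains. Set
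$$m'=m_2-2N,\qquad u'=u-3N=2m'+m_1+2,\qquad d=u-m_2.$$
The assumption of the theorem is equivalent to $m'\ge m_1$. It follows that
\begin{equation}\label{deq}
m_2\le d=m_2+m_1+2-N\le 2m_2+2-3N.
\end{equation}
Furthermore, $d-N=m'+m_1+2$ is an even number $2\alpha$, and $\alpha\le m'+1$.

The ratio $\bar g/\bar f_3$ is a square in $k((t))$. Let $h\in t^{-1}k[t^{-1}]$ be the polar part of its square root, so that $\deg(\bar g+h^2\bar f_3)\le m_2$. If $u$ is odd then $2\deg h=d>m_2$. If $u$ is even then $u=2m_2$ and $2\deg h<m_2=d$. By Lemma~\ref{preslem}(iii), the cover $Z_0$ is also presented by $(\bar f_1,\bar f,\bar g^*)$, where
$$\bar f=\bar f_2+\wp(h),\qquad \bar g^*=\bar g+h^2\bar f_3+h\bar f_2+h^3+h^2$$
lie in $t^{-1}k[t^{-1}]$. In both cases $\deg\bar f=d$. By \eqref{deq} we have $\deg h<m_2$, so the derivative $d\bar f/dt$ has degree $m_2+1$. Again by \eqref{deq},
$$\deg\bar g^*\le\tfrac32d\le d+m_2-N+1=u'+1+2N.$$

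Step 5. {\it Splitting off cyclic points.} Consider the series
$$\xi=\bar f^{-1}+\varpi t^{2\alpha}\in\calO[[t]].$$
Up to a unit it equals $t^{2\alpha}P$, where $P$ is a Weierstrass polynomial with reduction $t^N$ and $P(0)\ne0$. The derivative $d\xi/dt=d(\bar f^{-1})/dt$ lies in $k[[t]]$ and has order $2d-m_2-1$. So it vanishes in the open disc only at $0$, and the $N$ roots of $P$ are simple. By Weierstrass division, $\xi^{-1}=f+W$, where $W\in\calO[[t]]$ and $f=Q/(t^{2\alpha}P)$ for a polynomial $Q\in\calO[t]$ involving only powers of $t$ below $d$. The reduction of $f$ is $\bar f$. We take the deformation given by
$$f_1=\bar f_1,\qquad f_2=f,\qquad g=t^{2N}\bar g^*/P^2.$$
It is unramified outside of $0$ and the roots of $P$.

At a root $x$ of $P$, the function $f_1$ is regular, $f_2$ has a simple pole, and $g$ has at most a double pole. So the inertia group is cyclic, $\cond_x(\chi_1)=0$, and $\cond_x(\chi_2)=\cond_x(\chi_3)=2$. By \S\ref{condsec} and Lemma~\ref{condlem}(i), $\cond_x(\rho)\le3$.

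Now work in $\Omega((t))$. Here $\deg g\le u'+1$, $\deg f=2\alpha$, and $df/dt$ has degree $4\alpha-(2d-m_2-1)=m'+1$. Hence the sum of the odd terms of $f$ has degree $m'$, and the sum of its even terms is $w^2$ with $\deg w=\alpha\le m'+1$. Thus $f=f_0+\wp(w)$ with $\deg f_0\le m'+1$. It follows that $\cond_0(\chi_2)$ and $\cond_0(\chi_3)$ are at most $m'+1$, while $\cond_0(\chi_1)=m_1+1$. By Lemma~\ref{preslem}(iii), $\rho(f_1,f,g)\simeq\rho(f_1,f_0,g_0)$ with
$$g_0=g+w^2(f_1+f_0)+wf_0+w^3+w^2.$$
Since $2\alpha+m'+1=u'+1$, we have $\deg g_0\le u'+1$. Lemma~\ref{condlem}(ii) with $b=m'+1$ gives $\cond_0(\rho)\le u'+1$.

As $m'+2N=m_2$ and $u'+3N=u$, Lemma~\ref{deflem} applies and all the above bounds are attained. So above $0$ we have a local $Q_8$-action over $\Omega$ of type $(m_1,m',u')$ with $u'=2m'+m_1+2$. It lifts by Step 2 applied over $\Omega$. All other inertia groups of $Z$ are cyclic, and the proof is complete.
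\end{proof}

\begin{cor}\label{liftcor}
A local $Q_8$-action of type $(m_1,m_2,u)$ with $m_2\ge3m_1+4$ or $u\ge6m_1+5$ lifts if and only if $m_1\equiv3\pmod4$.
\end{cor}
\begin{proof}
If $m_2\ge3m_1+4$ then $2u\ge4m_2\ge3(m_1+m_2)+4$ by Corollary~\ref{ucor}. Otherwise $m_2\le3m_1+2$ because both breaks are odd, and then $2u\ge12m_1+10\ge3(m_1+m_2)+4$.
\end{proof}

\subsection{Small last break}
Finally, we show that the congruence alone does not imply liftability.

\begin{theor}\label{smallth}
For every odd $m\geq 1$ there exists a local $Q_8$-action of type $(m,m,2m+1)$ that does not lift.
\end{theor}
\begin{proof}
Let $T$ be the variety of reduced triples $(f_1,f_2,g)$ with $\deg f_j=m$ for $j=1,2,3$ and $\deg g=2m+1$. Its dimension is $2m+2$. By Corollary~\ref{ucor}, each of its points defines an action of type $(m,m,2m+1)$. After replacing $T$ by a variety that is quasi-finite and dominant over it, the curves $Z_0$ of \S\ref{globsec} form a smooth family. This gives a morphism $T\to\calM_k$ to the moduli stack of \S\ref{modulisec}. An equivariant isomorphism between two of these curves induces an automorphism of $\bfP^1$ fixing $0$. By Lemma~\ref{preslem}(ii), this automorphism and one of the triples determine the other triple up to finitely many choices. So the fibers of $T\to\calM_k$ have dimension at most $2$, and the image has dimension at least $2m$.

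Assume that one of these actions lifts. Then $Z_0$ lifts, and the genera of all its quotients are preserved by \S\ref{quotsec}. The conductor-discriminant formulas for $Z_0$ and $Z_0/\langle\tau\rangle$ show that the total Artin conductor of $\rho$ is preserved too. It equals $2(2m+2)$, and in characteristic zero each branch point contributes $2$. So the lift is a cover of $\bfP^1$ with $2m+2$ branch points. Such covers form a locus of dimension $2m-1$ in the generic fiber of $\calM$. The special fiber of its closure has dimension at most $2m-1$, and hence cannot contain the whole image of $T$.
\end{proof}

\appendix

\section{Lifting and specialization}\label{specapp}

\subsection{Curves with a group action}

\subsubsection{The local-global principle}
A smooth projective curve with a faithful action of a finite group $G$ lifts to characteristic zero if and only if the actions of all inertia groups on the completed local rings lift, see \cite{GM98} or \cite{BM}.

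\subsubsection{Moduli}\label{modulisec}
Smooth projective curves of a fixed genus $g\ge2$ with a faithful $G$-action form a Deligne--Mumford stack $\calM$ of finite type over $W(k)$. Let $\calM^0$ be the closure of its generic fiber. A liftable curve over an algebraically closed extension of $k$ defines a point of $\calM^0$. Conversely, $\calM^0$ is flat over $W(k)$, so each of its $k$-points lifts over a finite extension of $W(k)$.

\subsection{Equicharacteristic deformations}
The following is a form of the specialization argument of \cite{Pop}. We keep the notation $K$ and $\Omega$ of Section~\ref{liftsec}. A valuation is called {\em inert} in a $G$-extension if the residue extension is again Galois with group $G$.

\begin{lem}\label{speclem}
Let $L/K(s)$ be a $G$-extension of a rational function field in which the Gauss valuation is inert. Let $Z_0$ and $Z$ be the smooth projective curves over $k$ and $\Omega$ defined by the residue field and by $L$, respectively. Then $\genus(Z)\ge\genus(Z_0)$. If $\genus(Z)=\genus(Z_0)\ge2$ and all local actions on $Z$ lift, then all local actions on $Z_0$ lift.
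\end{lem}
\begin{proof}
The Gauss valuation stays inert after any finite extension of $K$, so $Z$ is connected. After such an extension we can assume that the normalization $\mathcal Z$ of $\bfP^1_\calO$ in $L$ has smooth generic fiber. The special fiber is irreducible and generically reduced, and it has no embedded points because $\mathcal Z$ is normal. Thus it is an integral curve with normalization $Z_0$, and by flatness its arithmetic genus is $\genus(Z)$. This proves the inequality, and shows that $\mathcal Z$ is smooth if equality holds. In this case $Z_0$ is a specialization of $Z$ in $\calM$. If all local actions on $Z$ lift then $Z$ lies in the closed substack $\calM^0$. Hence so does $Z_0$, and therefore $Z_0$ lifts.
\end{proof}

\end{document}
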